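\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of elementary bounded generation for ${\rm SL}_n$ over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trost proved that for $n\geq 3$ and $R$ the ring of integers of a global function field, every element of ${\rm SL}_n(R)$ is a product of at most $\frac12(3n^2-n)+50$ elementary matrices. We give a short proof, which also lowers the constant $50$ to $18$. It consists of one application each of Dirichlet's theorem and Weil reciprocity, followed by one calculation with $3\times 3$ matrices.
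\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $R$, the group $\SL_n(R)$ has \textit{bounded elementary generation} if there is a number $L$ such that each of its elements is a product of at most $L$ elementary matrices. We write $\nu_n(R)$ for the least such $L$. Carter and Keller \cite{CK} showed that $\nu_n(R)$ is finite for $n\geq 3$ and $R$ the ring of integers of a number field. The property is an arithmetic one, as it fails for the Euclidean ring $\mathbb{C}[T]$ by a result of van der Kallen \cite{vdK}. In positive characteristic, Queen \cite{Queen} treated certain rings with infinitely many units, and Nica \cite{Nica} obtained $\nu_n(\F_q[T])\leq\frac12(3n^2-n)+29$ for $n\geq3$. Arbitrary global function fields were settled by Trost, first without explicit bounds \cite{Trost1} and then in the following uniform way:

\begin{theorem}[{\cite[Theorem~1.3]{Trost}}]\label{Trost_thm}
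If $\C O_K$ is the ring of integers of a global function field $K$ and $n\geq 3$, then $\nu_n(\C O_K)\leq\frac12(3n^2-n)+50$.
\end{theorem}

Trost's proof has two arithmetic steps. With $q$ the number of constants in $K$, the first \cite[Lemma~3.1]{Trost} turns a matrix entry into a $(q-1)$-th power, using Dirichlet's theorem twice and a reciprocity law. The second and longer one \cite[Lemma~3.3]{Trost} controls the exponents of two unit groups by applying Artin reciprocity and Chebotarev's theorem to the compositum of a ray class field with several constant field extensions. Two matrix lemmas quoted from \cite{CK} finish the argument. The simplest later treatment known to us is that of Kunyavski\u{\i}, Plotkin and Vavilov \cite{KPV}. They take their arithmetic from \cite{Trost}, handle the matrices by Nica's ``swindling lemma'' and reach $\nu_3(\C O_K)\leq 44$. Our purpose is to give a shorter proof of Theorem~\ref{Trost_thm}, in a somewhat stronger form:

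\begin{theorem}\label{main_thm}
Let $K$ be a global function field, $S$ a finite non-empty set of primes of $K$ and $R$ the ring of $S$-integers, for instance $R=\C O_K$. Then for $n\geq 3$, every element of $\SL_n(R)$ is a product of at most $\frac12(3n^2-n)+18$ elementary matrices. In particular, $\nu_3(R)\leq 30$.
\end{theorem}

As usual, the problem is to factor a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(R)$ inside $\SL_3(R)$. The earlier proofs try to make the exponents of the groups $(R/bR)^*$ and $(R/cR)^*$ coprime, which is possible only up to the factor $q-1$. We merely make the orders of the \textit{single element} $a$ in these groups coprime. Prime factors of $c$ modulo which $a$ is $1$ then cost nothing, and we use them to give the one remaining prime factor of $c$ a suitable degree. This removes the second arithmetic step altogether: no extension of $K$ is constructed, and $b$ need not be prime. It also shortens the matrix part. There is now an exponent $k$ with
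\begin{equation}\label{exponent}
a^k\equiv a \bmod bR\qquad\text{and}\qquad a^k\equiv 1\bmod cR,
\end{equation}
so that one power $A^k$ suffices, where the earlier proofs reduce two powers separately.

\begin{remark}
Several ideas below are inherited. Playing coprime orders against each other goes back to Mennicke \cite{Mennicke} and Bass, Milnor and Serre \cite{BMS}. Obtaining bounds from this through the Cayley--Hamilton theorem is the idea of Carter and Keller, whose reduction from $\SL_n$ to $\SL_2$ we also follow. Correcting a residue symbol at a prime at infinity is a device from \cite{BMS} that is used in \cite[Lemma~3.1]{Trost}, and auxiliary ideals modulo which $a$ is $1$ serve in \cite{BMS} to extend Mennicke symbols to ideals. Our matrix calculation is a variant of the classical proof that Mennicke symbols are multiplicative. Its closest relatives are \cite[Lemma~1]{CK}, the swindling lemmas in \cite{Nica,KPV} and the cancellation of square factors in \cite[Proposition~1.3]{LN}. None of these lemmas is assumed here.
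\end{remark}

Section~\ref{sec_notions} fixes notation and states the classical theorems that we use. Section~\ref{sec_proof} contains the proof of Theorem~\ref{main_thm}, and Section~\ref{sec_remains} comments on number fields.

\section{Basic notions and classical tools}\label{sec_notions}

\subsection{Global function fields and their integers}

Let $K$ be a global function field and $\F$ its full field of constants. Put $q:=|\F|$ and $m:=q-1$. We identify a prime of $K$ with its normalized valuation $v$, and write $K_v$ for the completion, $\F_v$ for the residue field and $\deg v:=[\F_v:\F]$. Principal divisors have degree $0$, and by a theorem of F.~K.~Schmidt \cite[Corollary~5.1.11]{Stichtenoth}, $K$ has a divisor of degree $1$.

For a finite non-empty set $S$ of primes, the ring of \textit{$S$-integers} is
\[
R:=\{f\in K\mid v(f)\geq 0\text{ for all }v\notin S\}.
\]
It is a Dedekind domain with fraction field $K$ whose proper quotients are finite. Its non-zero ideals correspond to the effective divisors supported outside $S$, and so have a degree. The ring $\C O_K$, that is, the integral closure of $\F[T]$ in $K$, is the case where $S$ is the set of poles of $T$. In general, we fix any non-constant $T\in R$ and a pole $w\in S$ of $T$.

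\subsection{Weil reciprocity and Dirichlet's theorem}

For $f,g\in K_v^*$ set
\[
(f,g)_v:={\rm N}_{\F_v|\F}\left((-1)^{v(f)v(g)}f^{v(g)}g^{-v(f)}\bmod v\right)\in\F^*.
\]
This symbol is multiplicative in each variable, and it equals $1$ if $f$ and $g$ are both units at $v$ or if one of them is congruent to $1$ modulo $v$.

\begin{theorem}[{Weil reciprocity, \cite[Section~7.4]{GS}}]\label{Weil}
For all $f,g\in K^*$, one has $\prod_v(f,g)_v=1$, where $v$ runs over all primes of $K$.
\end{theorem}

\begin{theorem}[{Dirichlet's theorem, \cite[Appendix, (A.10)]{BMS}}]\label{Dirichlet}
Let $a\in R-\{0\}$, and let $c\in R$ and the non-zero ideal $\C Q\subset R$ both be coprime to $a$. For each $v\in S$, let $C_v$ be a coset of an open subgroup of finite index in $K_v^*$. Then there are $c'\in R$ and a maximal ideal $\C P\nmid a\C Q$ such that
\[
c'\equiv c\bmod aR,\qquad c'R=\C P\C Q\qquad\text{and}\qquad c'\in C_v\text{ for all }v\in S.
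\]
\end{theorem}

\begin{remark}
This is only a translation of the familiar statement that each coset of an open subgroup of finite index in the id\`ele class group contains a local uniformizer $\pi_{\C P}$ for infinitely many primes $\C P$. Indeed, for $v\notin S$ let $C_v$ consist of the generators of $\C Q$ in the valuation ring of $K_v$ that are congruent to $c$ modulo $a$, and put $C:=\prod_vC_v$. The image of $C^{-1}$ is such a coset, and one takes $c'\in K^*\cap\pi_{\C P}C$.
\end{remark}

\subsection{Elementary matrices}

For $i\neq j$, the \textit{elementary matrix} $E_{ij}(t)$ differs from the identity only by the entry $t$ in position $(i,j)$. A \textit{move} is a left or right multiplication by an elementary matrix. We regard $\SL_{n-1}$ as the upper left corner of $\SL_n$. For $A\in\SL_3(R)$, let $\|A\|\in\mathbb{N}_0\cup\{\infty\}$ be the least number of elementary matrices in $\SL_3(R)$ with product $A$. This number is invariant under inversion and transposition.

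\section{Bounded generation in positive characteristic}\label{sec_proof}

All of the arithmetic is contained in the first lemma.

\begin{lemma}\label{arithmetic_lemma}
Every matrix in $\SL_2(R)$ with non-zero upper right entry can be transformed by two moves into a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $bc\neq 0$ that satisfies \eqref{exponent} for some $k\geq 1$.
\end{lemma}

\begin{proof}
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the given matrix. Neither move will change $b$. Put $N:=|(R/bR)^*|$ and $M:=\varphi(mN)$, where $\varphi$ is Euler's function. Take a divisor of degree $-1$. By weak approximation, we may assume that its support avoids $S$ and the primes dividing $b$. Adding multiples of $M$ to its coefficients makes it effective. This gives a non-zero ideal $\C Q$ coprime to $b$ with $\deg\C Q\equiv-1\bmod M$.

\textit{The first move.} We change $a$ modulo $bR$ so that
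\begin{equation}\label{choice_a}
a\neq 0,\qquad a\equiv 1\bmod\C Q\qquad\text{and}\qquad w(a)\equiv 1\bmod m.
\end{equation}
For this, choose $a_0\in a+bR$ with $a_0\equiv 1\bmod\C Q$, an element $\pi\in K$ with $w(\pi)=1$, and a non-zero $h\in b\C Q$ with $\pi h\in b\C Q$. After multiplying $h$ by a power of $T$, we have $w(\pi h^m)<w(a_0)$. Then $a_0+\pi h^m\in a+bR$ satisfies \eqref{choice_a}. Adding a multiple of the second column to the first makes it the upper left entry, and we call the new first column $(a,c)$ again.

\textit{The second move.} For $v\in S$, the subgroup
\[
V_v:=\{g\in K_v^*\mid v(g)\equiv 0\bmod M\text{ and }(a,g)_v=1\}
\]
is open and of finite index in $K_v^*$. For a unit $\theta$ at $w$, \eqref{choice_a} gives $(a,\theta)_w={\rm N}_{\F_w|\F}(\theta\bmod w)^{-1}$. Norms between finite fields are surjective, so we can choose $\theta$ with
\begin{equation}\label{choice_theta}
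(a,\theta)_w\prod_{v\notin S,\ v(a)>0}(a,c)_v=1.
\end{equation}
(If $c=0$, then $a$ is a unit and the product is empty.) Theorem~\ref{Dirichlet}, with $C_w:=\theta V_w$ and $C_v:=V_v$ for the other $v\in S$, provides $c'\equiv c\bmod aR$ with $c'R=\C P\C Q$ and $\C P\nmid a\C Q$. Adding a multiple of the first row to the second replaces $c$ by $c'\neq0$.

\textit{The exponent.} Put $r:=\deg\C P$ and $e:=(q^r-1)/m$. Consider the relation $\prod_v(a,c')_v=1$ of Theorem~\ref{Weil}. At the primes of $R$ dividing $a$ we have $(a,c')_v=(a,c)_v$, so by \eqref{choice_theta} these primes and those in $S$ together contribute $1$. The primes dividing $\C Q$ contribute $1$ because $a\equiv 1\bmod\C Q$. At all other primes except $\C P$, both $a$ and $c'$ are units. Hence
\[
1=(a,c')_{\C P}={\rm N}_{\F_{\C P}|\F}(a\bmod\C P)=a^e\bmod\C P.
\]
Together with $a\equiv1\bmod\C Q$, this gives $a^e\equiv 1\bmod c'R$.

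The divisor of $c'$ has degree $0$ and its coefficients at $S$ are multiples of $M$. Therefore $r\equiv-\deg\C Q\equiv 1\bmod M$. Suppose that a prime number $\ell$ divides both $e$ and $N$. Then $q$ is a unit modulo $\ell m$, and $\varphi(\ell m)$ divides $M$. Thus $me=q^r-1\equiv q-1=m\bmod \ell m$, that is, $e\equiv 1\bmod\ell$, a contradiction. So $e$ is coprime to $N$, and any $k\geq 1$ with $k\equiv 1\bmod N$ and $k\equiv 0\bmod e$ satisfies $a^k\equiv a\bmod bR$ and $a^k\equiv 1\bmod c'R$.
\end{proof}

The second lemma is pure matrix algebra.

\begin{lemma}\label{matrix_lemma}
Let $R$ be any integral domain. If $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(R)$ has $bc\neq0$ and satisfies \eqref{exponent} for some $k\geq1$, then $\|A\|\leq 21$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $A^k=xI_2+yA$ for some $x,y\in R$. So
\begin{equation}\label{power}
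A^k=\begin{pmatrix}\alpha&yb\\yc&\delta\end{pmatrix}\qquad\text{with}\qquad\alpha-\delta=y(a-d),\quad\alpha\delta-y^2bc=1.
\end{equation}
Modulo $b$ and modulo $c$, the matrix $A$ is triangular, whence $\alpha\equiv a^k$, $\delta\equiv d^k$ and $ad\equiv1$. By \eqref{exponent}, we get $\alpha\equiv\delta\equiv1\bmod cR$ and $(\alpha,\delta)\equiv(a,d)\bmod bR$. Consequently
\begin{align*}
X&:=\begin{pmatrix}\alpha&y^2b\\c&\delta\end{pmatrix}=E_{12}\Big(\frac{\alpha-1}{c}\Big)E_{21}(c)E_{12}\Big(\frac{\delta-1}{c}\Big),\\
Y&:=\begin{pmatrix}\delta&-y^2c\\-b&\alpha\end{pmatrix}=E_{12}\Big(\frac{d-\delta}{b}\Big)\begin{pmatrix}d&-c\\-b&a\end{pmatrix}E_{12}\Big(\frac{a-\alpha}{b}\Big).
\end{align*}
In each line three entries visibly agree, and the determinant forces the upper right entries to agree too. The middle factor in the second line is the transpose of $A^{-1}$. Hence
\[
\|X\|\leq 3\qquad\text{and}\qquad\|A\|\leq\|Y\|+2.
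\]

To compare $X$ and $Y$ in $\SL_3(R)$, we give them the same first row:
\begin{align*}
X'&:=E_{13}(y)\,X\,E_{32}(-yb)=\begin{pmatrix}\alpha&0&y\\c&\delta&0\\0&-yb&1\end{pmatrix},\\
Y'&:=E_{13}(y)\,Y\,E_{32}(yc)E_{31}(a-d)=\begin{pmatrix}\alpha&0&y\\-b&\alpha&0\\a-d&yc&1\end{pmatrix}.
\end{align*}
By \eqref{power}, the following matrix $W$ lies in $\SL_3(R)$ and clears that row:
\[
W:=\begin{pmatrix}\delta&0&-y\\0&1&0\\-ybc&0&\alpha\end{pmatrix},\quad
X'W=\begin{pmatrix}1&0&0\\ \ast&\delta&-yc\\ \ast&-yb&\alpha\end{pmatrix},\quad
Y'W=\begin{pmatrix}1&0&0\\ \ast&\alpha&yb\\ \ast&yc&\delta\end{pmatrix}.
\]
The two lower right blocks are conjugate under $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which is the lower right block of $J:=E_{23}(1)E_{32}(-1)E_{23}(1)$. So $Y'W=E_{21}(s)E_{31}(t)\,JX'WJ^{-1}$ for some $s,t\in R$, that is,
\[
Y'=E_{21}(s)E_{31}(t)\cdot J\cdot X'\cdot WJ^{-1}W^{-1}.
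\]
As $W$ involves only the first and third coordinates, it conjugates $E_{23}(\ast)$ to a product $E_{21}(\ast)E_{23}(\ast)$ and $E_{32}(\ast)$ to a product $E_{12}(\ast)E_{32}(\ast)$. Thus $\|WJ^{-1}W^{-1}\|\leq 6$. Since $\|X'\|\leq5$, we obtain $\|Y'\|\leq 2+3+5+6=16$, hence $\|Y\|\leq19$ and $\|A\|\leq21$.
\end{proof}

It remains to combine the two lemmas with the standard reduction to $\SL_2$, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $j\geq3$ and let $(x_1,\dots,x_j)$ be the last row of a matrix in $\SL_j(R)$. One column move makes $x_1,\dots,x_{j-1}$ generate $R$. Namely, if the ideal $I:=(x_2,\dots,x_{j-1})$ is zero, add $x_j$ to $x_2$. Otherwise only finitely many maximal ideals contain $I$. Choose $t\in R$ that lies in exactly those of them that do not contain $x_1$. Then $x_1+tx_j$ lies in none of them, and we add $tx_j$ to $x_1$. Now $j-1$ moves turn $x_j$ into $1$, and $2(j-1)$ further moves clear the rest of the last row and column. So $3j-2$ moves lead into $\SL_{j-1}(R)$, and
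\[
\sum_{j=3}^n(3j-2)=\tfrac12(3n^2-n)-5
\]
moves take any element of $\SL_n(R)$ to a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(R)$.

If $b\neq0$, then Lemmas~\ref{arithmetic_lemma} and~\ref{matrix_lemma} give $\|A\|\leq2+21=23$. If $b=0$, then $a$ is a unit, and three column moves that change the first row by $(a,0)\to(a,1)\to(1,1)\to(1,0)$ leave an elementary matrix, so $\|A\|\leq4$. In both cases, at most $\frac12(3n^2-n)-5+23=\frac12(3n^2-n)+18$ elementary factors are needed.
\end{proof}

\section{What remains for number fields}\label{sec_remains}

Only Lemma~\ref{arithmetic_lemma} uses that $K$ is a function field, and that lemma also holds for $\mathbb{Z}$. To see this, put $N:=\varphi(|b|)$, lift $a\bmod b$ to a unit modulo $4Nb$, and take as the new $a$ a representative of this class whose sign makes $|a|\equiv3\bmod4$. For each $\varepsilon=\pm1$ there is a prime number $p$ with $p\equiv\varepsilon c\bmod a$ and $p\equiv-1\bmod4N$. Quadratic reciprocity gives $\big(\frac ap\big)=-\varepsilon\,{\rm sgn}(a)\big(\frac{c}{|a|}\big)$, so for one choice of $\varepsilon$ the order of $a$ modulo $c':=\varepsilon p$ divides $(p-1)/2$, which is coprime to $N$. Hence $\nu_n(\mathbb{Z})\leq\frac12(3n^2-n)+18$ for $n\geq 3$. For $n=3$ this gives $30$, compared with $37$ in \cite{Nica}.

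For rings of $S$-integers in number fields with infinitely many units, Morgan, Rapinchuk and Sury \cite{MRS} proved $\nu_2(R)\leq9$. So the bound of Theorem~\ref{main_thm} holds for all rings of $S$-integers in global fields, except possibly for the rings of integers of imaginary quadratic fields. For those, a non-explicit uniform bound exists by \cite[Theorem~4.1]{Trost}. By Lemma~\ref{matrix_lemma}, an explicit one would follow from a version of Lemma~\ref{arithmetic_lemma} with any explicit number of moves. We do not pursue this here, and we do not claim that the constant $18$ is optimal.

\end{document}
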